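\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Manakov system and a sum of squares]
{Integration of the Manakov system by a vanishing sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the $\theta$-functional formula of Elgin,
Enolski and Its for solutions of the focusing two-component nonlinear
Schr\"odinger equation. The residue theorem is applied to two
differentials, each with at most three simple poles. The first
identifies the nonlinear term. The second shows that a sum of squares
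is zero, and two of these squares are the equations to be proved. No
Lax pair, uniqueness theorem for Baker--Akhiezer functions or trisecant
identity is used. The argument covers every real phase vector and also
shows that the solutions have no singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a standard approximation, the two polarizations of light in an
optical fibre obey the focusing vector nonlinear Schr\"odinger equation
\begin{equation}\label{manakov}
\ii\frac{\partial q_j}{\partial t}+\frac{\partial^2q_j}{\partial x^2}
+2\left(|q_1|^2+|q_2|^2\right)q_j=0,\qquad j=1,2,
\end{equation}
whose integrability goes back to Manakov \cite{Man}. For finite-gap
solutions of the scalar equation see \cite{BBEIM}, and for several
components see \cite{AHH}. Elgin, Enolski and Its
\cite[Theorem 5.1]{EEI} obtained solutions of \eqref{manakov} in the
closed form
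\begin{equation}\label{solution}
q_j(x,t)=2\ii A_j\,
\frac{\theta(\bs Vx+\bs Wt-\bs D+\bs r_{j+1})}
{\theta(\bs Vx+\bs Wt-\bs D)}\,\exp\{-E_jx+N_jt\}.
\end{equation}
Here $\theta$ belongs to a real trigonal curve, $\bs D$ is a real
vector, and the other constants come from the holomorphic integrals and
the prime form of the curve. Our purpose is to prove their theorem more
simply.

We know of three earlier routes to such formulae. In \cite{EEI} a
$3\times3$ matrix is assembled from a vector Baker--Akhiezer function.
The two Lax equations are derived from the uniqueness theorem for such
functions, and the resulting complex system is reduced to
\eqref{manakov} by conjugating each constant in turn. The focusing sign
comes from a parity property of certain contours. Kalla \cite{Kal}
substitutes the formula into the complex system and applies two
degenerations of Fay's trisecant identity, one of which she derives for
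the purpose. She finds the signs from intersection indices (see also
\cite{KK}), and her result includes general coverings, any number of
components and smoothness. Finally, the method of self-consistent
potentials \cite{Kr86,DKMM} starts from Krichever's scalar
Baker--Akhiezer function \cite{Kr77}. The uniqueness theorem gives a
linear Schr\"odinger equation, and the residue theorem expresses the
potential through values of the function.

In all three the differential equation is first established over
$\mathbb C$, by a tool that makes no use of the real structure, and the
sign of the nonlinearity is a further task. We observe that once the
sign is known, that tool is not needed. The sign amounts to the
positivity of two numbers $\kappa_2,\kappa_3$, which we prove by
continuity in Lemma \ref{sign}. The residue theorem then gives
\[
|c|^2+\kappa_2|F(\infty_2)|^2+\kappa_3|F(\infty_3)|^2=0,
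\]
where $F(\infty_2)$ and $F(\infty_3)$ are the left-hand sides of
\eqref{manakov} up to non-zero constant factors. Beyond elementary
function theory, the proof uses only the defining properties of
$\theta$ and of the prime form, which are needed to state the result.

Several ingredients are borrowed. The scalar function $\psi$, its local
expansion and the first of our two residue identities belong to the
method of \cite{Kr77,Kr86,DKMM}. Pairing a function with its reflection
to force it to vanish is a familiar device for proving regularity or
solvability, as in \cite{DN,Vin} and in Zhou's vanishing lemma
\cite{Zhou}. Signs of prime forms and $\theta$-functions on real curves
are studied in \cite[Ch.~VI]{Fay} and \cite{Vin}. What we have not seen
elsewhere is the use of this positivity to prove the differential
equation itself.

\section{The spectral curve}

Let $X$ be a compact Riemann surface of genus $g\geq1$ with a
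meromorphic function $z$ and an antiholomorphic involution $\sigma$. We
assume the following.

\smallskip
{\bf A.} The function $z$ has exactly three poles
$\infty_1,\infty_2,\infty_3$. They are simple and fixed by $\sigma$,
and $z\circ\sigma=\bar z$.

{\bf B.} No branch point of $z$ lies over the real axis.

{\bf C.} A canonical homology basis is chosen so that
\[
\sigma(\mathfrak a_j)=-\mathfrak a_j,\qquad
\sigma(\mathfrak b_j)=\mathfrak b_j-\sum_l(\tau_0)_{jl}\,\mathfrak a_l,
\]
where $\tau_0$ is a symmetric integer matrix with even diagonal.
\smallskip

These are among the standing conventions of \cite[Sections 3, 4]{EEI}.
There $X$ is the curve
\[
\bigl(w+\tfrac{\ii}{2}(2z)^n\bigr)\bigl(w-\tfrac{\ii}{2}(2z)^n\bigr)^2
+\bigl(w-\tfrac{\ii}{2}(2z)^n\bigr)P_{n-1}(z)+\ii P_{n-2}(z)=0
\]
with real polynomials $P_{n-1},P_{n-2}$, the involution is
$(z,w)\mapsto(\bar z,-\bar w)$, and $(\tau_0)_{jl}=1+\delta_{jl}$. We
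shall not need the equation of the curve.

We use $\xi=1/z$ as the local coordinate at each infinity. Over the
circle $\R\cup\{\infty\}$ the map $z$ is an unramified covering, and
$\sigma$ is an automorphism of this covering which fixes one fibre
pointwise. Therefore
\begin{equation}\label{fixed}
z(P)\in\R\cup\{\infty\}\quad\Longleftrightarrow\quad\sigma P=P.
\end{equation}

Multivalued objects will be considered on the universal cover $\tX$.
Choose arbitrary lifts of the three infinities and keep their names;
this fixes all paths of integration. Lift $\sigma$ to the involution of
$\tX$ that fixes $\infty_1$, and put
\[
f^*(P)=\overline{f(\sigma P)}.
\]
Throughout, $\gamma$ is a deck transformation with homology class
$\sum(n_j\mathfrak a_j+m_j\mathfrak b_j)$. We call $f$
\emph{$\mathfrak a$-periodic} if $f\circ\gamma=f$ whenever $\bs m=0$.
The index $k$ always takes the values $2,3$.

If $\ell$ is a path on $X$ from $\infty_1$ to $\infty_k$, then $\sigma$
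reverses the cycle $\sigma\ell-\ell$. By {\bf C} this cycle is
homologous to a combination of $\mathfrak a$-cycles. Hence
\begin{equation}\label{value}
f(\sigma\infty_k)=f(\infty_k),\quad
f^*(\infty_k)=\overline{f(\infty_k)}
\qquad\text{for $\mathfrak a$-periodic }f.
\end{equation}

\section{Differentials and integrals}

\subsection{Holomorphic integrals and the $\theta$-function}
Let $d\bs v$ be the vector of holomorphic differentials with
$\oint_{\mathfrak a_j}dv_l=\delta_{jl}$, and let $\tau$ be its matrix of
$\mathfrak b$-periods. Put $\bs u(P)=\int_{\infty_1}^Pd\bs v$. Near
$\infty_s$, $s=1,2,3$, write
\begin{equation}\label{abel}
\bs u=\bs r_s+\bs V^{(s)}\xi+\bs W^{(s)}\xi^2+\bs Z^{(s)}\xi^3+\cdots,
\qquad \bs r_1=0.
\end{equation}
By {\bf C}, the holomorphic differentials $d\bs u^*$ and $-d\bs u$ have
the same $\mathfrak a$-periods, so they are equal. Comparing their
$\mathfrak b$-periods as well, we get
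\begin{equation}\label{ustar}
\bs u^*=-\bs u,\qquad \bar\tau=\tau_0-\tau .
\end{equation}

The $\theta$-function with characteristic
$[\varepsilon]=[\bs\varepsilon',\bs\varepsilon'']$ is
\[
\theta[\varepsilon](\bs v)=\sum_{\bs p\in\mathbb Z^g+\bs\varepsilon'}
\exp\{\ii\pi\bs p^T\tau\bs p+2\ii\pi\bs p^T(\bs v+\bs\varepsilon'')\}.
\]
The function $\theta=\theta[0]$ is even, and
\begin{equation}\label{quasi}
\theta(\bs v+\bs n+\tau\bs m)=e_{\bs m}(\bs v)\,\theta(\bs v),\qquad
e_{\bs m}(\bs v)=e^{-\ii\pi\bs m^T\tau\bs m-2\ii\pi\bs m^T\bs v}.
\end{equation}
Since $\bs n^T\tau_0\bs n$ is even for $\bs n\in\mathbb Z^g$,
substitution of \eqref{ustar} into the series gives
\begin{equation}\label{thetabar}
\overline{\theta[\varepsilon](-\bar{\bs v})}
=e^{\ii\pi{\bs\varepsilon'}^T\tau_0\bs\varepsilon'}\,
\theta[\bs\varepsilon',-\bs\varepsilon''-\tau_0\bs\varepsilon'](\bs v).
\end{equation}
In particular $\overline{\theta(\bs v)}=\theta(\bar{\bs v})$.

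\subsection{The prime form and its sign}
Let $\vartheta=\theta[\varepsilon]$, where $[\varepsilon]$ is a
non-singular odd half-integer characteristic. The prime form is
\begin{equation}\label{prime}
\cE(P,Q)=\frac{\vartheta(\bs u(P)-\bs u(Q))}
{\sqrt{\nabla\vartheta(0)\cdot d\bs v(P)}\,
\sqrt{\nabla\vartheta(0)\cdot d\bs v(Q)}}.
\end{equation}
We recall its basic properties from \cite[Ch.~II]{Fay} or
\cite[Ch.~IIIb, \S1]{Mum}.

\smallskip
{\bf i)} It is a holomorphic antisymmetric form of weight
$(-\frac12,-\frac12)$ on $\tX\times\tX$, independent of
$[\varepsilon]$. It vanishes exactly when $P$ and $Q$ lie over the same
point of $X$, and then to first order.

{\bf ii)} If nearby points $P,Q$ have local coordinates $\xi,\eta$, then
in this coordinate $\cE=(\xi-\eta)\bigl(1+O((\xi-\eta)^2)\bigr)$.

{\bf iii)} $\cE(\gamma P,Q)=\pm\,e_{\bs m}(\bs u(P)-\bs u(Q))\,\cE(P,Q)$,
with a sign independent of $Q$.
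\smallskip

Near the infinities we always express $\cE$ in the coordinate $1/z$. By
\eqref{ustar} and \eqref{thetabar}, $\overline{\cE(\sigma P,\sigma Q)}$
is the expression \eqref{prime} for another non-singular odd
characteristic. So {\bf i)} and {\bf ii)} give
\begin{equation}\label{primebar}
\overline{\cE(\sigma P,\sigma Q)}=\cE(P,Q)
\qquad\text{near }(\infty_1,\infty_1).
\end{equation}

The expression $\rho(P)=\cE(P,\infty_1)^{-2}$ is a meromorphic
differential on $\tX$ with poles only over $\infty_1$. It satisfies
\begin{equation}\label{rho}
\rho=\begin{cases}
(\xi^{-2}+O(1))\,d\xi&\text{at }\infty_1,\\
(\kappa_k+O(\xi))\,d\xi&\text{at }\infty_k,
\end{cases}
\qquad \kappa_k=\frac1{\cE(\infty_k,\infty_1)^2}.
\end{equation}

\begin{lemma}\label{sign}
The numbers $\kappa_2$ and $\kappa_3$ are positive.
\end{lemma}

\begin{proof}
Consider
\[
R(P,Q)=\frac{\cE(P,Q)}
{(\xi(P)-\xi(Q))\,\cE(P,\infty_1)\,\cE(Q,\infty_1)}.
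\]
The weights cancel, and so do the signs in {\bf iii)}. Thus $R$ is a
symmetric meromorphic function on $\tX\times\tX$, $\mathfrak a$-periodic
in each variable. By \eqref{primebar} and analytic continuation,
$\overline{R(\sigma P,\sigma Q)}=R(P,Q)$. Hence $R(P,\sigma P)$ is real.

Remove from $\tX$ the zeros of $z$ and the points over $\infty_1$. What
remains is connected, and on it $R(P,\sigma P)$ is continuous and
non-zero. Indeed, if $\xi(P)$ is not real, no factor of $R$ vanishes at
$(P,\sigma P)$. If $\xi(P)$ is real, then by \eqref{fixed} the points
$P$ and $\sigma P$ lie over one point of $X$. There $\xi$ is a local
coordinate, so the simple zeros of $\cE(P,Q)$ and $\xi(P)-\xi(Q)$
cancel.

As $P\to\infty_1$ we have $R(P,\sigma P)\sim|\xi|^{-2}$, so
$R(P,\sigma P)$ is positive throughout. By {\bf ii)} and \eqref{value},
$\kappa_k=R(\infty_k,\infty_k)=R(\infty_k,\sigma\infty_k)>0$.
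\end{proof}

\subsection{Integrals of the second kind}
For $\nu=1,2$ and $s=1,2,3$ put
\begin{equation}\label{Omega}
\Omega^{(s)}_\nu(P)=
-\partial_\eta^{\,\nu}\ln\cE(P,Q)\big|_{Q=\infty_s}+\mathrm{const},
\qquad\eta=\xi(Q).
\end{equation}
By {\bf i)} and {\bf ii)} this function has poles only over $\infty_s$,
and it equals $z^\nu+O(1)$ at $\infty_s$. By {\bf iii)},
\begin{equation}\label{periods}
\Omega_1^{(s)}\circ\gamma=\Omega_1^{(s)}-2\ii\pi\bs m^T\bs V^{(s)},\qquad
\Omega_2^{(s)}\circ\gamma=\Omega_2^{(s)}-4\ii\pi\bs m^T\bs W^{(s)}.
\end{equation}

\begin{definition}
Let $\omega_\nu$ be $\Omega_\nu^{(1)}$ with the constant chosen so that
$\omega_\nu=z^\nu+O(\xi)$ at $\infty_1$. The constants in
\eqref{solution} are
\begin{equation}\label{constants}
\begin{aligned}
\bs V&=2\ii\bs V^{(1)},&\qquad E_{k-1}&=2\ii\,\omega_1(\infty_k),\\
\bs W&=8\ii\bs W^{(1)},&\qquad N_{k-1}&=-4\ii\,\omega_2(\infty_k).
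\end{aligned}
\end{equation}
\end{definition}

From \eqref{ustar} and \eqref{primebar} we obtain
\begin{equation}\label{real}
\bs V,\bs W\in\R^g,\qquad \omega_\nu^*=\omega_\nu .
\end{equation}

\subsection{The constants in terms of $\theta$-functions}\label{compare}
This subsection only checks that our constants are those of \cite{EEI}.
It plays no part in verifying \eqref{manakov}.

Write $\partial_{\bs V}$ for the derivative along $\bs V$. The formulae
of \cite{EEI} involve division by $\partial_{\bs V^{(s)}}\vartheta(0)$,
so here we take these three numbers to be non-zero. By \eqref{prime} we
may then replace $\cE(P,Q)$ in \eqref{Omega} by
$\vartheta(\bs u(P)-\bs u(Q))$ and take
\begin{align*}
\Omega_1^{(s)}&=\partial_{\bs V^{(s)}}\ln\vartheta(\bs u-\bs r_s),\\
\Omega_2^{(s)}&=\bigl(2\partial_{\bs W^{(s)}}-\partial^2_{\bs V^{(s)}}\bigr)
\ln\vartheta(\bs u-\bs r_s).
\end{align*}
Let $X_{sj}$ and $Y_{sj}$ be the constant terms of $\Omega_1^{(s)}$ and
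$\Omega_2^{(s)}$ at $\infty_j$. For $s\ne j$ they are simply the values
there. The terms $X_{ss}$, $Y_{ss}$ are called $c_1^{(s)}$, $c_2^{(s)}$
in \cite{EEI}. The next lemma recovers the winding vectors of that paper
and the constants of its Theorem 4.5.

\begin{lemma}\label{same}
With $\{k,l\}=\{2,3\}$ we have
\begin{align*}
\bs V&=\ii\bigl(\bs V^{(1)}-\bs V^{(2)}-\bs V^{(3)}\bigr),\qquad
\bs W=4\ii\bigl(\bs W^{(1)}-\bs W^{(2)}-\bs W^{(3)}\bigr),\\
E_{k-1}&=\ii\,(X_{1k}+X_{k1}+X_{l1}-X_{lk}-X_{kk}-X_{11}),\\
N_{k-1}&=-2\ii\,(Y_{1k}+Y_{k1}+Y_{l1}-Y_{lk}-Y_{kk}-Y_{11}),\\
\kappa_k&=|\delta_k|^2,\quad\text{where}\quad
\delta_k=\frac{\ii}{\vartheta(\bs r_k)}
\sqrt{\partial_{\bs V^{(k)}}\vartheta(0)}
\sqrt{\partial_{\bs V^{(1)}}\vartheta(0)}.
\end{align*}
\end{lemma}

\begin{proof}
The integral $\sum_s\Omega_\nu^{(s)}-z^\nu$ has no poles and no
$\mathfrak a$-periods, so it is constant. By \eqref{periods},
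$\sum_s\bs V^{(s)}=\sum_s\bs W^{(s)}=0$, which gives the first line.
Moreover $\sum_sX_{sj}$ and $\sum_sY_{sj}$ do not depend on $j$. The
brackets in the next two lines therefore equal
$2(X_{1k}-X_{11})=2\omega_1(\infty_k)$ and
$2(Y_{1k}-Y_{11})=2\omega_2(\infty_k)$. Finally $\delta_k^2=-\kappa_k$
by \eqref{prime}, and $\kappa_k>0$.
\end{proof}

To evaluate the diagonal terms, write
$\vartheta(\bs u(P)-\bs u(Q))=(\xi-\eta)h(\xi,\eta)$ near
$(\infty_s,\infty_s)$. Since $\vartheta$ is odd,
$h(0,\eta)=h_0+h_1\eta+h_2\eta^2+\cdots$ with
\[
h_0=\partial_{\bs V^{(s)}}\vartheta(0),\quad
h_1=\partial_{\bs W^{(s)}}\vartheta(0),\quad
h_2=\bigl(\partial_{\bs Z^{(s)}}+\tfrac16\partial^3_{\bs V^{(s)}}\bigr)\vartheta(0).
\]
The constant terms are $-\partial_\eta^{\,\nu}\ln h(0,\eta)|_{\eta=0}$,
that is,\footnote{In the arXiv version of \cite{EEI}, $c_2^{(s)}$ is
introduced as this constant term, but its closed form is misprinted: the
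overall sign is reversed and the factor $2$ of
$\partial_{\bs Z^{(s)}}\vartheta(0)$ is missing. The value of
$c_2^{(1)}$ in the Appendix of that paper agrees with the formula given
here.}
\[
X_{ss}=-h_1/h_0,\qquad Y_{ss}=(h_1/h_0)^2-2h_2/h_0 .
\]

\section{Solutions of the Manakov system}

Fix $\bs D\in\R^g$. For real $x,t$ put
$\bs\Gamma=\bs Vx+\bs Wt-\bs D\in\R^g$. Where $\theta(\bs\Gamma)\neq0$,
define the scalar Baker--Akhiezer function by the formula
\begin{equation}\label{psi}
\psi(P,x,t)=\frac{\theta(\bs u(P)+\bs\Gamma)}{\theta(\bs\Gamma)}
\exp\{-2\ii x\,\omega_1(P)-4\ii t\,\omega_2(P)\}.
\end{equation}
Three properties can be read off from it.

\smallskip
{\bf I.} It is holomorphic on $\tX$ except over $\infty_1$. Near
$\infty_1$,
\[
\psi=\chi e^{\phi},\qquad \phi=-2\ii xz-4\ii tz^2,\qquad
\chi=1+a(x,t)\,\xi+O(\xi^2),
\]
where $\chi$ is analytic in $(\xi,x,t)$. Note that $\phi^*=-\phi$.

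{\bf II.} By \eqref{quasi}, \eqref{periods} and \eqref{constants},
$\psi\circ\gamma=e_{\bs m}(\bs u-\bs D)\,\psi$. This multiplier does not
depend on $x$ or $t$.

{\bf III.} By \eqref{ustar}, \eqref{thetabar} and \eqref{real},
\[
\psi\psi^*\rho=\frac{\theta(\bs u+\bs\Gamma)\,\theta(\bs u-\bs\Gamma)}
{\theta(\bs\Gamma)^2\,\cE(P,\infty_1)^2}.
\]
Under $\gamma$ both numerator and denominator are multiplied by
$e_{\bs m}(\bs u)^2$, so this differential is single-valued on $X$.

\begin{theorem}\label{main}
Assume {\bf A}, {\bf B}, {\bf C}. Let $\bs D\in\R^g$, and let $A_1,A_2$
be complex numbers with $|A_{k-1}|^2=\kappa_k$. Then the functions
\eqref{solution}, with the constants \eqref{abel} and \eqref{constants},
are real-analytic on $\R^2$ and satisfy the Manakov system
\eqref{manakov}.
\end{theorem}

By Lemma \ref{same} this contains \cite[Theorem 5.1]{EEI}. There the
real vector $\bs D$ comes from a non-special divisor, and
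$A_{k-1}=\delta_k\exp\{\ii\arg(\theta(\bs D)/\theta(\bs r_k-\bs D))\}$.

\begin{proof}
We work where $\theta(\bs\Gamma)\ne0$; Lemma \ref{regular} below shows
that this is the whole plane. Formula \eqref{solution} says that
$q_{k-1}=2\ii A_{k-1}\psi(\infty_k)$. Put
\[
G=\psi_x+2\ii z\psi,\qquad F=\ii\psi_t+\psi_{xx}+4\ii a_x\psi .
\]
By {\bf I}, near $\infty_1$ we have, for some $c=c(x,t)$,
\begin{align*}
Ge^{-\phi}&=\chi_x=a_x\xi+O(\xi^2),\\
Fe^{-\phi}&=\ii\chi_t+\chi_{xx}-4\ii z\chi_x+4\ii a_x\chi=c\,\xi+O(\xi^2).
\end{align*}
By {\bf II}, $F$ and $G$ have the same multipliers as $\psi$. So they are
$\mathfrak a$-periodic, and $G/\psi$, $F/\psi$ and $(F/\psi)^*$ are
single-valued on $X$. By {\bf III}, the two differentials
\[
G\psi^*\rho\qquad\text{and}\qquad zFF^*\rho
\]
are then single-valued on $X$ too. They are holomorphic away from the
three infinities. At $\infty_1$ the exponentials cancel, and by
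\eqref{rho} all three poles are at most simple. We add up the residues,
using \eqref{value} at $\infty_2$ and $\infty_3$:
\begin{align}
a_x+2\ii\kappa_2|\psi(\infty_2)|^2+2\ii\kappa_3|\psi(\infty_3)|^2&=0,
\label{first}\\
|c|^2+\kappa_2|F(\infty_2)|^2+\kappa_3|F(\infty_3)|^2&=0.
\label{second}
\end{align}
Equation \eqref{first} says that $4\ii a_x=2(|q_1|^2+|q_2|^2)$. Hence
$2\ii A_{k-1}F(\infty_k)$ is the left-hand side of \eqref{manakov} for
$j=k-1$. It vanishes by \eqref{second} and Lemma \ref{sign}.
\end{proof}

It remains to exclude zeros of the denominator, a point not treated in
\cite{EEI}. The fact is classical (cf.\ \cite[Ch.~VI]{Fay},
\cite{DN,Vin}), but it also follows from \eqref{first}.

\begin{lemma}\label{regular}
The function $\theta$ is positive on $\R^g$.
\end{lemma}

\begin{proof}
By \eqref{psi}, $a$ differs from
$\partial_{\bs V^{(1)}}\ln\theta(\bs\Gamma)$ by a linear function of $x$
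and $t$. So, for any real $\bs D$ and wherever $\theta(\bs\Gamma)\neq0$,
equation \eqref{first} reads
\begin{equation}\label{intensity}
|q_1|^2+|q_2|^2=\partial_x^2\ln|\theta(\bs\Gamma)|+\mathrm{const}.
\end{equation}
Near an isolated zero of the analytic function
$x\mapsto\theta(\bs Vx-\bs D)$ the right-hand side would tend to
$-\infty$, which is impossible. Hence the zero set $S$ of $\theta$ in
$\R^g$ is invariant under translation by $\R\bs V$.

Now let $P$ be any point of $X$ with $z(P)$ real. By \eqref{fixed}, the
function $1/(z-z(P))$ again satisfies {\bf A} and {\bf B}, with $P$ in
the role of $\infty_1$ and with the same $\theta$. So $S$ is also
invariant along the real vector $2\ii\,(d\bs v/dz)(P)$. These vectors
span $\R^g$, because a non-zero holomorphic differential has finitely
many zeros. Thus $S$ is empty or all of $\R^g$. Since $\theta$ is real
on $\R^g$ and has mean value $1$ over the unit cube, it is positive.
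\end{proof}

\section{Example: curves of genus one}

In genus one, Lemma \ref{sign} and identity \eqref{intensity} can be
checked with Jacobi's functions. Let
$X=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\tau$ purely imaginary,
and let $\sigma u=-\bar u$. Choose distinct points $r_1=0,r_2,r_3$ on
the fixed circles $\operatorname{Re}u=0$ and
$\operatorname{Re}u=\frac12$, not all on the first, and put
\[
z=\ii\sum_{s=1}^3\mu_s\frac{\vartheta_1'(u-r_s)}{\vartheta_1(u-r_s)},
\qquad \mu_1+\mu_2+\mu_3=0.
\]
Take $\mu_s>0$ on the first circle and $\mu_s<0$ on the second. By the
maximum principle $\operatorname{Im}z>0$ for
$0<\operatorname{Re}u<\frac12$. So $z$ is real only on the two circles,
and {\bf A}, {\bf B}, {\bf C} hold with $\tau_0=0$. We find
\[
V^{(s)}=\ii\mu_s,\qquad V=-2\mu_1,\qquad
\kappa_k=-\mu_1\mu_k\frac{\vartheta_1'(0)^2}{\vartheta_1(r_k)^2}.
\]
The function $\vartheta_1$ is imaginary on the first circle and real on
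the second, so $\kappa_k>0$ in both cases. Further, Jacobi's addition
formula
\[
\frac{\vartheta_1'(0)^2\,\vartheta_3(v+r)\vartheta_3(v-r)}
{\vartheta_1(r)^2\,\vartheta_3(v)^2}
=(\ln\vartheta_3)''(v)-(\ln\vartheta_1)''(r)
\]
gives $|q_1|^2+|q_2|^2=4\mu_1^2(\ln\vartheta_3)''(\Gamma)+\mathrm{const}$,
in agreement with \eqref{intensity}.

\section{Summary: the data of a solution}

For a curve satisfying {\bf A}, {\bf B}, {\bf C}, the solution
\eqref{solution} is obtained as follows.
\begin{itemize}
\item Expand the Abel map at $\infty_1$ to get $\bs V$ and $\bs W$, and
evaluate it at $\infty_2,\infty_3$ to get $\bs r_2,\bs r_3$.
\item Take $E_j$, $N_j$ from \eqref{constants}, and take
$|A_j|=|\cE(\infty_{j+1},\infty_1)|^{-1}$.
\item Choose $\bs D\in\R^g$ and the arguments of $A_1,A_2$ freely.
\end{itemize}
The proof of Theorem \ref{main} does not depend on the number of sheets.
If $z$ has $d+1$ simple poles, then \eqref{first} and \eqref{second}
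have $d+1$ terms and give the focusing equation with $d$ components. The
argument does depend on all the $\kappa_k$ being positive, so it does
not cover the defocusing and mixed equations treated in \cite{Kal}.

\end{document}
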